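# Narrow Schreier graphs and virtual fibers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H\le G$ be finitely generated groups whose Schreier graph is narrow and has at least two ends. Azuelos proved that $H$ is a virtual fiber subgroup if and only if it has infinitely many double cosets. Her proof uses CAT(0) cube complexes. We give a short elementary proof using lexicographically least coset representatives. It needs no hypothesis on ends, so it also answers her question about the one-ended case.

## 1. Introduction

Let $G$ be a group with a finite generating set $S$ and left-invariant word metric $d$. The *Schreier graph* of $H\le G$ has vertex set $H\backslash G$, with an edge from $Hg$ to $Hgs$ for each $s\in S$. A set of vertices is *$\mu$-coarsely connected* if any two of its points are joined by a finite sequence in the set with steps of length at most $\mu$.

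Following [Az], we call $H\backslash G$ *narrow* if it is unbounded and, for each $\mu\ge1$, there is a bound on the number of pairwise disjoint, unbounded, $\mu$-coarsely connected sets of vertices. The graph is locally finite, so "unbounded" just means "infinite".

The subgroup $H$

- is a *virtual fiber subgroup* if it is finitely generated and there are finite-index subgroups $H'\le H$ and $G'\le G$ with $H'\trianglelefteq G'$ and $G'/H'\cong\mathbb Z$;
- is *separable* if it is an intersection of finite-index subgroups of $G$, or equivalently is closed in the profinite topology;
- has *bounded packing* if, for every $D$, there is a bound on the number of distinct left cosets of $H$ that are pairwise at distance at most $D$.

**Theorem.** *Let $H\le G$ be finitely generated groups such that $H\backslash G$ is narrow. The following are equivalent.*

1. *$H$ is a virtual fiber subgroup.*
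2. *$H$ is separable.*
3. *$H$ has bounded packing.*
4. *There are infinitely many double cosets $HgH$.*

### Previous results

Azuelos [Az, Theorem 1.1] proved this under the additional hypothesis that $H\backslash G$ has at least two ends. To my knowledge, hers is the strongest previous statement and its only previous proof. Earlier fibering criteria are due to Houghton [Ho], for subgroups with two relative ends and infinite index in their normaliser, and to Kropholler and Roller [KR], for subgroups with two filtered ends and infinite index in their commensurator.

The substantial implication is $(4)\Rightarrow(1)$. The proof in [Az] first establishes bounded packing and applies Sageev's construction to obtain a finite-dimensional CAT(0) cube complex. It then excludes facing triples using results of Caprace and Sageev, constructs an isometry skewering every hyperplane, and analyses the kernel of a transfer homomorphism.

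### What is new

We prove $(4)\Rightarrow(1)$ directly. Beyond basic manipulation of cosets, the proof uses three textbook facts:

- König's lemma: an infinite, connected, locally finite graph contains a ray starting at any given vertex.
- A finite-index subgroup of a finitely generated group is finitely generated.
- A finitely generated group has finitely many subgroups of each finite index.

We also remove the hypothesis on ends. Question 1.7 of [Az] asks for a finitely generated pair with a narrow one-ended Schreier graph that satisfies (4) but not (1). The Theorem shows that there is none.

The key observation concerns the least words representing the right cosets of a commensurated subgroup. Over a suitable alphabet, these words are closed under taking subwords, provided that words of equal length are compared *from the right*. Narrowness then forces a periodic geodesic, and a count finishes the proof.

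### Sources of the ideas

Step 1 below follows the arguments of [Az, Propositions 3.6 and 4.1] and is proved here in full. Using words to study groups of linear growth goes back to Justin [Ju]. Lexicographically least spanning trees of Cayley graphs were used by Lyons [Ly] and by Timár [Ti, §6], who shows that such a tree has linear growth if it has finitely many rays. Step 2 adapts this method to cosets. For $H=1$, the Theorem reduces to the known fact that a finitely generated group whose Cayley graph has no infinite family of disjoint rays is virtually cyclic; see [KS, Appendix A].

## 2. Proof that (4) implies (1)

The group $G$ acts on $H\backslash G$ on the right. For a finite set $T\subseteq G$, call a subset of $H\backslash G$ *$T$-connected* if it induces a connected subgraph of the graph with edges $\{x,xt\}$, $t\in T$. Such a set is $\mu$-coarsely connected for any $\mu\geq 1$ bounding the word lengths of the elements of $T$. So narrowness gives:

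> **(N)** For each finite $T\subseteq G$, there is a bound on the number of pairwise disjoint infinite $T$-connected subsets of $H\backslash G$. In particular, each finitely generated subgroup $\langle T\rangle$ has only finitely many infinite orbits on $H\backslash G$.

Assume (4).

### Step 1. Reduction to the case where every $H$-orbit is finite

Let $C$ be the commensurator of $H$. This is the subgroup of all $g\in G$ for which both indices
$$[H:H\cap g^{-1}Hg]\qquad\text{and}\qquad[H:H\cap gHg^{-1}]$$
are finite. These indices are the sizes of the $H$-orbits of $Hg$ and $Hg^{-1}$. So the complement of $C$ is $B\cup B^{-1}$, where $B$ is the set of $g$ for which $Hg$ has an infinite $H$-orbit.

Since $H$ is finitely generated, (N) shows that $B$ is a finite union of double cosets of $H$. Hence so is $B^{-1}$. By (4), $C$ contains infinitely many double cosets, so $H\backslash C$ is infinite.

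Suppose that $[G:C]=\infty$. A ray in the Schreier graph of $C$ gives elements $g_0,g_1,\dots$ with $g_{n+1}\in g_nS^{\pm1}$ and with the cosets $Cg_n$ all distinct. Consider the sets
$$\{Hcg_n:n\ge0\},\qquad Hc\in H\backslash C.$$
If $Hcg_n=Hc'g_m$, then $Cg_n=Cg_m$, so $n=m$ and $Hc=Hc'$. We therefore have infinitely many pairwise disjoint infinite $S$-connected sets, contradicting (N).

Thus $C$ has finite index in $G$ and is finitely generated. Property (N) passes to the subset $H\backslash C$, and a virtual fiber subgroup of $C$ is one of $G$. We replace $G$ by $C$. From now on, **$H\backslash G$ is infinite, satisfies (N), and has only finite $H$-orbits.**

### Step 2. A periodic geodesic

Let $S$ now be a finite symmetric generating set of the new group $G$. Every double coset is a finite union of right cosets, so there is a finite set $T\subseteq G$ with $HT=HSH$. By induction,
$$HT^n=H(SH)^n\qquad(n\ge0).$$
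The right side is invariant under right multiplication by $H$, so
$$T^nH\subseteq HT^n. \tag{a}$$
Define $\ell(g)=\min\{n\ge0:g\in HT^n\}$. The expression $H(SH)^n$ shows that $\ell$ is finite, is constant on double cosets, and satisfies
$$\ell(g^{-1})=\ell(g),\qquad \ell(gg')\le\ell(g)+\ell(g'). \tag{b}$$
We also regard $\ell$ as an $H$-invariant function on $H\backslash G$.

Fix a total order on $T$. Order the finite words in the alphabet $T$ first by length, and order words of equal length by the *rightmost* letter at which they differ. We use the same symbol for a word and its value in $G$. Call a word $w$ *minimal* if it is the least word representing the coset $Hw$. Each coset $Hg$ has exactly one minimal word, and its length is $\ell(g)$.

**Claim.** *Every subword (block of consecutive letters) of a minimal word is minimal.*

*Proof.* Let $w=aub$, where $u$ is not minimal. Then $u=hu'$ in $G$ for some $h\in H$ and some word $u'<u$. By (a), $Hah=Ha'$ for a word $a'$ of the same length as $a$. Hence
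$$Hw=Hahu'b=Ha'u'b.$$
If $u'$ is shorter than $u$, then $a'u'b$ is shorter than $w$. Otherwise these two words have equal length, and their rightmost difference is the rightmost difference between $u'$ and $u$. In both cases $a'u'b<w$, so $w$ is not minimal. $\square$

Let $\Omega$ be the set of infinite words $t_1t_2t_3\cdots$ in $T$ all of whose finite prefixes are minimal. It has three properties.

- *$\Omega$ is nonempty.* There are infinitely many minimal words, and they are closed under taking prefixes, so König's lemma applies.
- *$\Omega$ is finite.* Each element of $\Omega$ traces a ray $H,\ Ht_1,\ Ht_1t_2,\dots$ in $H\backslash G$. Distinct minimal words represent distinct cosets, so the vertices of each ray are distinct, and two such rays never meet again once their words differ. Any $k$ elements of $\Omega$ therefore give $k$ pairwise disjoint infinite $T$-connected tails, and (N) bounds $k$.
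- *Deleting the first letter maps $\Omega$ into itself.* This follows from the Claim.

A map from a finite nonempty set to itself has a periodic point. So $\Omega$ contains $zzz\cdots$ for some word $z$ of length $p\ge1$. All positive powers of $z$ are minimal words. Together with the symmetry in (b), this gives
$$\ell(z^n)=p|n|\qquad(n\in\mathbb Z). \tag{c}$$

### Step 3. Counting

By (b) and (c),
$$\bigl|\,\ell(gz^n)-p|n|\,\bigr|\le\ell(g)\qquad(g\in G,\ n\in\mathbb Z). \tag{d}$$
So every $\langle z\rangle$-orbit on $H\backslash G$ is infinite. By (N), there are finitely many of these orbits. That is,
$$G=HF\langle z\rangle$$
for some finite set $F$.

Put $r=\max_{f\in F}\ell(f)$. If $f\in F$ and $\ell(fz^n)=m$, then (d) gives $m-r\le p|n|\le m+r$. For a given $m$, this allows at most $2(2r+1)$ values of $n$. So each level set of $\ell$ in $H\backslash G$ has at most
$$M=2(2r+1)|F|$$
points.

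Since $H$ preserves the level sets, every stabiliser $H\cap g^{-1}Hg$ has index at most $M$ in $H$. The finitely generated group $H$ has only finitely many subgroups of index at most $M$. Therefore the normal subgroup
$$H'=\bigcap_{g\in G}g^{-1}Hg$$
of $G$ has finite index in $H$.

Write $H=EH'$ with $E$ finite, and let $G'=H'\langle z\rangle$. Since $H'$ is normal, $G'$ is a subgroup and
$$G=EH'F\langle z\rangle=EF\,G'.$$
So $G'$ has finite index in $G$. By (c), no power $z^n$ with $n\neq0$ lies in $H$. Hence $G'/H'\cong\mathbb Z$, and $H$ is a virtual fiber subgroup. $\blacksquare$

## 3. The remaining implications

These are known; see [Az, Remark 1.2]. The implication $(2)\Rightarrow(3)$ is due to Yang [Ya]. We include the proofs for completeness. Here $G$ is again the original group.

**$(1)\Rightarrow(2)$.** Let $\pi:G'\to\mathbb Z$ be a surjection with kernel $H'$. Then $H'=\bigcap_{n\ge1}\pi^{-1}(n\mathbb Z)$ is an intersection of finite-index subgroups of $G$, so it is profinitely closed. Hence so is $H$, which is a finite union of cosets of $H'$.

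**$(2)\Rightarrow(3)$.** Fix $D$. The ball of radius $D$ about $1$ is finite, so there is a finite-index subgroup $K\ge H$ whose intersection with this ball lies in $H$. Among any $[G:K]+1$ distinct left cosets of $H$, two lie in the same left coset of $K$. Call them $gH$ and $g'H$. For $x\in gH$ and $y\in g'H$, the element $x^{-1}y$ lies in $K$ but not in $H$, so $d(x,y)>D$. Thus $d(gH,g'H)>D$.

**$(3)\Rightarrow(4)$.** The distance $d(gH,g'H)$ is the least word length of an element of $Hg^{-1}g'H$. If there were only finitely many double cosets, these distances would be uniformly bounded. Bounded packing would then force $[G:H]<\infty$, whereas a narrow graph is infinite.

This completes the proof of the Theorem. $\blacksquare$

## References

The references are for attribution only. The proofs above do not rely on them.

[Az] P. Azuelos, *On subgroups with narrow Schreier graphs*, arXiv:2402.19000 (2024).

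[Ho] C. H. Houghton, *Ends of locally compact groups and their coset spaces*, J. Austral. Math. Soc. 17 (1974).

[Ju] J. Justin, *Groupes et semi-groupes à croissance linéaire*, C. R. Acad. Sci. Paris Sér. A–B 273 (1971).

[KR] P. H. Kropholler and M. A. Roller, *Relative ends and duality groups*, J. Pure Appl. Algebra 61 (1989).

[KS] J. Kopra and V. Salo, *Sofically presented dynamical systems*, arXiv:2105.06767 (2021).

[Ly] R. Lyons, *Random walks and the growth of groups*, C. R. Acad. Sci. Paris Sér. I Math. 320 (1995).

[Ti] Á. Timár, *Cutsets in infinite graphs*, Combin. Probab. Comput. 16 (2007); arXiv:0711.1711.

[Ya] W. Yang, *Separable subgroups have bounded packing*, Proc. Amer. Math. Soc. 139 (2011).
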